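\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\di{\mathrm{div}\,}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\lb{\langle} \def\rb{\rangle}

\title{The dynamic boundary condition as a limit of degenerate boundary layers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giga, {\L}asica and Rybka showed that a thin boundary layer with large heat capacity and degenerate conductivity produces a dynamic boundary condition. We give a short proof of their theorem, for weak and for strong solutions. It rests on the observation that the eigenfunctions of the limit problem, with no correction, are approximate eigenfunctions of the layer problem.
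\end{abstract}

\section{Introduction}
We study the behavior as $\eps\to0$ of solutions to the concentrating capacity problem
\begin{equation}\label{layer}
b_\eps u^\eps_t=\di(a_\eps\nabla u^\eps)\quad\text{in }\Omega_T:=\Omega\times(0,T),\qquad u^\eps(0)=u_0^\eps,
\end{equation}
in the flat cylinder $\Omega=\bT^{N-1}\times(0,1)$. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\Omega_\eps=\{d>\eps\}$ and $S_\eps=\Omega\setminus\Omega_\eps$. The coefficients are
\[
a_\eps=\min\{d/\eps,1\},\qquad b_\eps=\chi_{\Omega_\eps}+\phi(\eps)\chi_{S_\eps},\qquad\text{where}\quad\kappa_\eps:=\eps\phi(\eps)\to\kappa\in(0,\infty).
\]
The limit problem is
\begin{equation}\label{limit}
\left\{\begin{array}{ll}
u_t=\Delta u&\text{in }\Omega_T,\\
(\gamma u)_t+\kappa^{-1}\partial_\nu u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $\gamma$ is the trace and $\nu$ is the outer normal.

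The main result of Giga, {\L}asica and Rybka, \cite[Theorem 5.1]{GLR}, says that strong solutions of \eqref{layer} with bounded initial energy converge to the solution of \eqref{limit}, together with their derivatives. Their proof combines lemmas on convergence of traces, a weighted Reilly identity, $\Gamma$-convergence in varying spaces and a limit passage in the energy-dissipation balance. Our goal is to prove this result, see Theorem \ref{main}, with none of these tools.

The idea is to apply the layer operator to a fixed smooth function $v$. The product rule gives
\begin{equation}\label{key}
-\frac1{b_\eps}\di(a_\eps\nabla v)=
\begin{cases}
-\Delta v&\text{in }\Omega_\eps,\\
\kappa_\eps^{-1}(\partial_\nu v-d\,\Delta v)&\text{in }S_\eps,
\end{cases}
\end{equation}
where $\nu=-\nabla d$ in $S_\eps$. Up to a small error, the two lines are the two spatial operators in \eqref{limit}. Hence each eigenfunction of the limit problem almost solves the eigenvalue problem in the presence of the layer. The spectral theorem turns this into a direct bound on $u^\eps-u$ and $u^\eps_t-u_t$. We never extract a subsequence of solutions, and we never take a trace of $u^\eps$ or of its gradient. The same observation yields the theorem on weak solutions with general conductivity, \cite[Theorem 3.1]{GLR}.

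Let us comment on earlier work. For non-degenerate conductivity, limits of this kind were obtained by Colli and Rodrigues, \cite{CR}, and by Jim\'enez-Casas and Rodr\'{\i}guez-Bernal, \cite{JR}. More recently, the authors of \cite{GLR} developed in \cite{GLR2} a theory of Mosco convergence in varying Hilbert spaces, and used it to derive dynamic boundary conditions for the $p$-heat equation and the total variation flow. Their abstract theorem, proved through resolvents and minimizing movements, gives convergence in the Hilbert norm. To reach Theorem \ref{main} in this way, one must also verify Mosco convergence of the degenerate energies, which requires identifying limits of layer averages with traces, and then treat the derivatives. Here \eqref{key} takes the place of both the abstract theory and this verification. Unlike \cite{GLR2}, we depend on linearity.

Our tools are classical. Deducing convergence of semigroups from stability and from consistency on a core goes back to Trotter, \cite{Tr}. Approximate eigenfunctions have been used in singular perturbations since Vishik and Lyusternik, \cite{VL}; see \cite{DP} for spectral asymptotics with mass concentrated near the boundary. Lemma \ref{interp} adapts the usual proof of the trace inequality, cf.\ \cite[Theorem 1.5.1.10]{Gr}. The product rule behind \eqref{key} also appears in the proof of \cite[Lemma 5.9]{GLR}, in a lower bound for the dissipation of $u^\eps$. Our contribution is to apply it to the limit eigenfunctions instead.

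The paper is organized as follows. Section \ref{s-pre} describes the two generators and compares them. Section \ref{s-weak} deals with weak solutions. Section \ref{s-strong}, which is independent of Section \ref{s-weak}, contains the main theorem. There we also make precise the sense in which second derivatives converge near $t=0$.

\section{Preliminaries: facts on the two generators}\label{s-pre}
We take $\eps<\frac14$ so small that $\phi(\eps)\ge1$ and $\kappa/2\le\kappa_\eps\le2\kappa$. Constants $C$ do not depend on $\eps$. We extend $\nu$ to a smooth vector field on $\overline\Omega$, equal to $-\nabla d$ where $d<\frac14$, so that
\[
\nabla a_\eps=-\eps^{-1}\chi_{S_\eps}\nu.
\]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The same space with the inner product $\lb v,h\rb_\eps=\int_\Omega b_\eps vh$ and the norm $\|\cdot\|_\eps$ is denoted by $L^2_\eps$. The average over the layer is
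\[
(m_\eps v)(x)=\frac1\eps\int_0^\eps v(x-s\nu(x))\dd s,\qquad x\in\partial\Omega.
\]
The bounds $b_\eps\ge1$, $\int_\Omega b_\eps\le C$ and Jensen's inequality give
\begin{equation}\label{basic}
\|v\|\le\|v\|_\eps\le C\|v\|_{L^\infty},\qquad\|m_\eps v\|_{L^2(\partial\Omega)}\le C\|v\|_\eps.
\end{equation}

\subsection{Standard facts}
Let $q$ be a closed, nonnegative, symmetric form with a dense domain $V$ in a Hilbert space $H$, and let $\|v\|_V^2=\|v\|_H^2+q(v,v)$. By \cite[Chapter VI, \S2]{Ka}, the rule
\begin{equation}\label{form}
Av=\xi\quad\Longleftrightarrow\quad v\in V\ \text{ and }\ q(v,h)=(\xi,h)_H\ \text{ for all }h\in V
\end{equation}
defines a nonnegative self-adjoint operator with $V=D(A^{1/2})$ and $q(v,v)=\|A^{1/2}v\|^2_H$. Let $E(v)=\frac12q(v,v)$ on $V$ and $E=+\infty$ elsewhere. Since $E(v+sh)-E(v)=sq(v,h)+s^2E(h)$ for $v,h\in V$, we have $\partial E=A$. Thus the gradient flow of $E$ is $u(t)=e^{-tA}u_0$.

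By the spectral theorem, the norm of $f(A)$ is at most $\sup|f|$, both in $H$ and in $V$. For the same reason, if $u_0\in V$, then $u\in C([0,\infty);V)\cap C^\infty((0,\infty);V)$ and
\begin{equation}\label{energy}
\int_0^\tau\|u_t\|_H^2\dd t=E(u_0)-E(u(\tau)),\qquad\tau>0.
\end{equation}

We also use two textbook regularity results for the Laplacian. If $v\in H^1(\Omega)$ and $\Delta v\in L^2(\Omega)$, then $\partial_\nu v\in(H^{1/2}(\partial\Omega))^*$ is defined by Green's formula, and for integers $k\ge0$
\begin{equation}\label{neumann}
\|v\|_{H^{k+2}(\Omega)}\le C_k\big(\|\Delta v\|_{H^k(\Omega)}+\|\partial_\nu v\|_{H^{k+1/2}(\partial\Omega)}+\|v\|_{H^1(\Omega)}\big),
\end{equation}
see \cite[Chapter 5, \S7]{Ta}. In the interior, see \cite[\S6.3.1]{Ev},
\begin{equation}\label{interior}
\|v\|_{H^2(\Omega_\delta)}\le C_\delta\big(\|\Delta v\|_{L^2(\Omega_{\delta/2})}+\|v\|_{H^1(\Omega_{\delta/2})}\big).
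\end{equation}
In both cases the left side is finite whenever the right side is.

\subsection{The limit operator}
Let $X=L^2(\Omega)\times L^2(\partial\Omega)$ with $\|(v,w)\|_X^2=\int_\Omega v^2+\kappa\int_{\partial\Omega}w^2$. We identify $v\in H^1(\Omega)$ with $(v,\gamma v)\in X$. This embedding is compact, by Rellich's theorem and compactness of the trace. It is dense: if $(v,w)$ is orthogonal to $H^1(\Omega)$, then testing with $C_c^\infty(\Omega)$ gives $v=0$, and then $w=0$. We set
\[
E_0(v)=\frac12\int_\Omega|\nabla v|^2\quad\text{on }H^1(\Omega),\qquad E_0=+\infty\quad\text{elsewhere in }X.
\]
The form norm is equivalent to the $H^1$ norm, so the form is closed. We put $A_0=\partial E_0$. By \eqref{form} and Green's formula, $D(A_0)$ consists of all $v\in H^1(\Omega)$ with $\Delta v\in L^2(\Omega)$ and $\partial_\nu v\in L^2(\partial\Omega)$, and
\begin{equation}\label{A0}
A_0v=(-\Delta v,\ \kappa^{-1}\partial_\nu v).
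\end{equation}
The resolvent of $A_0$ is compact. Hence $X$ has an orthonormal basis of eigenfunctions $\psi_k$,
\begin{equation}\label{eigen}
-\Delta\psi_k=\lambda_k\psi_k\quad\text{in }\Omega,\qquad\partial_\nu\psi_k=\kappa\lambda_k\psi_k\quad\text{on }\partial\Omega.
\end{equation}
An element $\sum c_k\psi_k$ of $X$ lies in $H^1(\Omega)=D(A_0^{1/2})$ exactly when $\sum\lambda_kc_k^2<\infty$, and then the series converges in $H^1(\Omega)$.

By a \emph{strong solution} of \eqref{limit} we mean $u\in L^2(0,T;H^1(\Omega))$ such that $(u,\gamma u)\in H^1(0,T;X)$, both equations hold for a.e.\ $t$, and $u(0)=u_0$ in $L^2(\Omega)$.

\begin{proposition}\label{wellposed}
Each $\psi_k$ is smooth on $\overline\Omega$. If $u_0\in H^1(\Omega)$, then $u(t)=e^{-tA_0}u_0$ is the only strong solution of \eqref{limit}, and it is smooth on $\overline\Omega\times(0,\infty)$.
\end{proposition}
\begin{proof}
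By \eqref{A0}, the two equations in \eqref{limit} say that $U=(u,\gamma u)$ satisfies $U_t=-A_0U$. Thus $e^{-tA_0}u_0$ is a strong solution, in view of \eqref{energy}. Conversely, any strong solution has the form $U=\sum c_ke^{-\lambda_kt}\psi_k$, where
\[
\sum\lambda_k(1-e^{-2\lambda_kT})c_k^2=2\int_0^T\|U_t\|_X^2\dd t<\infty.
\]
Hence $U(0)\in H^1(\Omega)$, which forces $U(0)=(u_0,\gamma u_0)$.

If $A_0v=(g,\gamma g)$ with $g\in H^j(\Omega)$, $j\ge1$, then \eqref{A0}, \eqref{neumann} and the trace theorem give $\|v\|_{H^{j+1}}\le C_j(\|g\|_{H^j}+\|v\|_{H^1})$. We have $A_0\psi_k=\lambda_k\psi_k$ and $A_0u=-u_t$. So, by induction, $\psi_k\in H^j(\Omega)$ and $u\in C^\infty((0,\infty);H^j(\Omega))$ for all $j$.
\end{proof}

\subsection{The layer operator}
We set
\[
E_\eps(v)=\frac12\int_\Omega a_\eps|\nabla v|^2,\qquad V_\eps=\{v\in L^2(\Omega)\cap H^1_{loc}(\Omega):\ E_\eps(v)<\infty\},
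\]
and $E_\eps=+\infty$ outside $V_\eps$. The corresponding form is closed in $L^2_\eps$, because $a_\eps$ is locally bounded away from zero. We put $A_\eps=\partial E_\eps$. As in \cite{GLR}, the strong solution of \eqref{layer} is the gradient flow $u^\eps(t)=e^{-tA_\eps}u_0^\eps$.

Since $a_\eps$ vanishes on $\partial\Omega$, integration by parts produces no boundary term:
\begin{equation}\label{div}
\int_\Omega\di(a_\eps F)=0\qquad\text{if }F\in L^1(\Omega;\bR^N)\text{ and }\di(a_\eps F)\in L^1(\Omega).
\end{equation}
Indeed, the compactly supported functions $\zeta_\delta=\min\{(d/\delta-1)^+,1\}$ increase to $1$ as $\delta\to0$, while
\[
\Big|\int_\Omega\zeta_\delta\,\di(a_\eps F)\Big|\le\int_\Omega a_\eps|\nabla\zeta_\delta||F|\le\frac2\eps\int_{S_{2\delta}}|F|\to0.
\]
We use \eqref{div} twice.

\begin{lemma}\label{interp}
For $v\in V_\eps$ we have $\|v\|_\eps^2\le C\|v\|\big(\|v\|+E_\eps(v)^{1/2}\big)$. In particular, $\|v\|_\eps\le C\|v\|_{H^1}$ for $v\in H^1(\Omega)$.
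\end{lemma}
\begin{proof}
We take $F=v^2\nu$ in \eqref{div}. As $a_\eps\le1$, we get
\[
\frac1\eps\int_{S_\eps}v^2=\int_\Omega a_\eps\big(v^2\,\di\nu+2v\,\nu\cdot\nabla v\big)\le C\|v\|\big(\|v\|+E_\eps(v)^{1/2}\big).
\]
It remains to recall that $\phi(\eps)\le2\kappa/\eps$.
\end{proof}

The next lemma is our main observation.

\begin{lemma}\label{quasi}
If $v\in C^2(\overline\Omega)$, then $v\in D(A_\eps)$ and $\|A_\eps v\|_\eps\le C\|v\|_{C^2}$. Moreover, for each $k$,
\[
r_k^\eps:=\|A_\eps\psi_k-\lambda_k\psi_k\|_\eps\le C_k(\eps+|\kappa_\eps-\kappa|).
\]
\end{lemma}
\begin{proof}
Let $\xi$ be the function in \eqref{key}. Taking $F=h\nabla v$ in \eqref{div}, we obtain
\begin{equation}\label{green}
\int_\Omega a_\eps\nabla v\cdot\nabla h=\lb\xi,h\rb_\eps\qquad\text{if }h\in L^2(\Omega)\cap H^1_{loc}(\Omega)\text{ and }a_\eps|\nabla h|\in L^1(\Omega).
\end{equation}
This covers all $h\in V_\eps$, so $A_\eps v=\xi$. Clearly $|\xi|\le C\|v\|_{C^2}$. By \eqref{key} and \eqref{eigen},
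\[
A_\eps\psi_k-\lambda_k\psi_k=\frac{\chi_{S_\eps}}{\kappa_\eps}\Big[(\partial_\nu\psi_k-\kappa\lambda_k\psi_k)+(\kappa-\kappa_\eps+d)\lambda_k\psi_k\Big].
\]
The function $\partial_\nu\psi_k-\kappa\lambda_k\psi_k$ is smooth and vanishes on $\partial\Omega$, so it is $O(\eps)$ in $S_\eps$. Both estimates now follow from \eqref{basic}.
\end{proof}

\section{Weak solutions}\label{s-weak}
\subsection{Convergence for general conductivities}
In this section only, we replace $a_\eps$ in \eqref{layer}, in $E_\eps$ and in $V_\eps$ by a function $\alpha_\eps\in C(\overline\Omega)$ which is positive in $\Omega$. The symbols $a_\eps$, $A_\eps$ and $r_k^\eps$ keep their previous meaning.

For both problems we use the usual notion of solution. Given $(H,V,q)$ and $U_0\in H$, a weak solution is $U\in L^2(0,T;V)$ such that
\[
\int_0^T\big(q(U,\varphi)-(U,\varphi_t)_H\big)\dd t=(U_0,\varphi(0))_H
\]
for all $\varphi\in L^2(0,T;V)\cap H^1(0,T;H)$ with $\varphi(T)=0$. By \cite[Section III.2]{Sh}, it exists, is unique, belongs to $C([0,T];H)$ with $U(0)=U_0$, and satisfies
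\begin{equation}\label{weakfacts}
\|U(t)\|_H^2+2\int_0^tq(U,U)\dd s=\|U_0\|_H^2,\qquad\frac{\mathrm d}{\mathrm dt}(U,h)_H=-q(U,h)\quad\text{for }h\in V.
\end{equation}
We write $\iota_\eps v=(v,m_\eps v)\in X$.

\begin{theorem}\label{weak}
Let us assume that
\begin{equation}\label{rho}
\rho_\eps:=\int_\Omega\frac{(\alpha_\eps-a_\eps)^2}{\alpha_\eps}\to0,
\end{equation}
that $\sup_\eps\|u_0^\eps\|_\eps<\infty$, and that $\iota_\eps u_0^\eps\rightharpoonup U_0=(u_0,w_0)$ in $X$. Let $u^\eps$ and $U$ be the weak solutions of the layer problem and of the limit problem with these data. Then $\iota_\eps u^\eps(t)\rightharpoonup U(t)$ in $X$ for every $t\in[0,T]$, and $\iota_\eps u^\eps\rightharpoonup U$ in $L^2(0,T;X)$.
\end{theorem}
\begin{proof}
{\it Step (a).} We fix $k$ and write $\psi=\psi_k$, $\lambda=\lambda_k$. Extending $\gamma\psi$ to $S_\eps$ as a constant along the normals, we have
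\[
\lb v,\psi\rb_\eps-(\iota_\eps v,\psi)_X=\int_{S_\eps}b_\eps v\Big(\psi-\frac{\psi}{\phi(\eps)}-\frac{\kappa}{\kappa_\eps}\gamma\psi\Big).
\]
The supremum over $S_\eps$ of the modulus of the last factor tends to zero. Therefore, by \eqref{basic},
\begin{equation}\label{pairing}
|\lb v,\psi\rb_\eps-(\iota_\eps v,\psi)_X|\le o(1)\|v\|_\eps.
\end{equation}

{\it Step (b).} The Cauchy--Schwarz inequality gives
\[
\int_\Omega|\alpha_\eps-a_\eps||\nabla u^\eps|\le\rho_\eps^{1/2}\Big(\int_\Omega\alpha_\eps|\nabla u^\eps|^2\Big)^{1/2}.
\]
In particular, for small $\eps$ and a.e.\ $t$ we may use \eqref{green} with $v=\psi$ and $h=u^\eps(t)$. Hence $c^\eps(t)=\lb u^\eps(t),\psi\rb_\eps$ satisfies
\[
(c^\eps)'+\lambda c^\eps=\lb u^\eps,\lambda\psi-A_\eps\psi\rb_\eps+\int_\Omega(a_\eps-\alpha_\eps)\nabla u^\eps\cdot\nabla\psi.
\]
By \eqref{weakfacts}, the norm of the right side in $L^2(0,T)$ is at most $C_k(r_k^\eps+\rho_\eps^{1/2})$, which tends to zero. By \eqref{pairing}, $c^\eps(0)\to(U_0,\psi)_X$. Consequently,
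\[
c^\eps(t)\to e^{-\lambda t}(U_0,\psi)_X=(U(t),\psi)_X.
\]
Using \eqref{pairing} again, we see that each Fourier coefficient of $\iota_\eps u^\eps(t)$ tends to that of $U(t)$. Both claims follow, since $\|\iota_\eps u^\eps(t)\|_X\le C\|u^\eps(t)\|_\eps\le C$.
\end{proof}

\subsection{The non-degeneracy condition}
In \cite[Theorem 3.1]{GLR} the conductivity is a function of $d$ which tends to $1$ locally uniformly and satisfies
\begin{equation}\label{nondeg}
\alpha_\eps\ge\underline a>0\ \text{ in }\Omega_\eps,\qquad\eta_\eps:=\frac1\eps\int_0^\eps R_\eps^{1/2}\dd s\to0,\qquad\text{where }R_\eps(s)=\int_s^\eps\frac{\mathrm d\sigma}{\alpha_\eps(\sigma)}.
\end{equation}

\begin{lemma}
These assumptions and a uniform bound $\alpha_\eps\le C$ imply \eqref{rho}.
\end{lemma}
\begin{proof}
The integral over $\Omega_\eps$ tends to zero by dominated convergence. In $S_\eps$ the integrand is at most $C+a_\eps^2/\alpha_\eps$. Since $R_\eps$ decreases, $sR_\eps(s)^{1/2}\le\eps\eta_\eps$. Fubini's theorem then gives
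\[
\int_{S_\eps}\frac{a_\eps^2}{\alpha_\eps}=\frac2{\eps^2}\int_0^\eps\frac{\sigma^2\dd\sigma}{\alpha_\eps(\sigma)}=\frac4{\eps^2}\int_0^\eps sR_\eps(s)\dd s\le4\eta_\eps^2.\qedhere
\]
\end{proof}

\begin{remark}\rm
The upper bound is not listed in \cite{GLR}, but it is used there in the limit passage for the gradient term. It cannot simply be omitted. Let $N\ge2$ and $\alpha_\eps\ge1$, with $\alpha_\eps=\eps^{-2}$ in $S_\eps$ and $\alpha_\eps=1$ in $\Omega_{2\eps}$. Then \eqref{nondeg} holds, but \eqref{weakfacts} gives $\int_0^T\int_{\partial\Omega}|\nabla m_\eps u^\eps|^2\le C\eps$ for the tangential gradient. Hence every weak limit of $m_\eps u^\eps$ is locally constant on $\partial\Omega$ for a.e.\ $t$. This is false for the second component of $U$ unless $w_0$ is locally constant.
\end{remark}

\section{Strong solutions and the dynamic boundary condition}\label{s-strong}
\subsection{The statement}
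We return to the conductivity $a_\eps$ and state the main result.

\begin{theorem}\label{main}
Let $\kappa\in(0,\infty)$, let $u_0^\eps\to u_0$ in $L^2(\Omega)$ and $\sup_\eps E_\eps(u_0^\eps)<\infty$. Let $u^\eps$ be the strong solution of \eqref{layer}. Then the following holds.

\noindent(1) We have $u_0\in H^1(\Omega)$, and \eqref{limit} has a unique strong solution $u$. It is the gradient flow of $E_0$ in $X$, and $u(t)\in C^\infty(\overline\Omega)\subset H^2(\Omega)$ for all $t>0$.

\noindent(2) We have $\sup_{[0,T]}\|u^\eps-u\|_\eps\to0$. For all $\delta\in(0,\frac12)$ and $\tau\in(0,T)$, uniformly in $t\in[\tau,T]$,
\begin{equation}\label{first}
\chi_{\Omega_\eps}u^\eps\to u,\qquad\chi_{\Omega_\eps}\nabla u^\eps\to\nabla u\qquad\text{in }L^2(\Omega),
\end{equation}
and
\begin{equation}\label{second}
\begin{gathered}
u^\eps\to u\quad\text{in }H^2(\Omega_\delta),\qquad\chi_{\Omega_\eps}\Delta u^\eps\to\Delta u\quad\text{in }L^2(\Omega),\\
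(m_\eps u^\eps)_t\to-\kappa^{-1}\partial_\nu u\quad\text{in }L^2(\partial\Omega).
\end{gathered}
\end{equation}

\noindent(3) In the corresponding spaces $L^2(0,T;\,\cdot\,)$, the convergences \eqref{first} are strong and the convergences \eqref{second} are weak. The latter are strong as well if $E_\eps(u_0^\eps)\to E_0(u_0)$.
\end{theorem}

\begin{remark}\rm
Let us compare this with the wording of \cite[Theorem 5.1]{GLR}.

(i) We do not need to assume $u_0^\eps\in D(\partial E_\eps)$ or $\sup_\eps\|u_0^\eps\|_\eps<\infty$.

(ii) There $(m_\eps u^\eps)_t$ converges weakly in $(H^{1/2}(\partial\Omega))^*$, while here the space is $L^2(\partial\Omega)$. The factor $\kappa^{-1}$ in the limit is missing from that statement, but it is present in \cite[Theorem 5.2]{GLR} and its proof.

(iii) That statement does not specify the topology in time. Part (2) gives all its convergences at every $t>0$, and part (3) gives them after integration in time. Strong convergence of $\chi_{\Omega_\eps}\Delta u^\eps$ in $L^2(\Omega_T)$ can fail if the initial energies are only bounded, see Proposition \ref{example}. Their convergence is also used in \cite[Section 5.4]{GLR}.
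\end{remark}

\subsection{Comparison of the two flows}
The whole limit passage is contained in the following lemma.

\begin{lemma}\label{calculus}
Under the assumptions of Theorem \ref{main}, we have $u_0\in H^1(\Omega)$ and, for each $L>0$,
\[
\|f(A_\eps)u_0^\eps-f(A_0)u_0\|_\eps\to0
\]
uniformly over all $f\colon[0,\infty)\to[-L,L]$ with Lipschitz constant at most $L$.
\end{lemma}
Here $f(A_0)u_0\in H^1(\Omega)$ is regarded as a function on $\Omega$.
\begin{proof}
For $\eps<\delta$ we have $\int_{\Omega_\delta}|\nabla u_0^\eps|^2\le2E_\eps(u_0^\eps)\le C$. By lower semicontinuity, $\int_{\Omega_\delta}|\nabla u_0|^2\le C$ for all $\delta$, so $u_0\in H^1(\Omega)$. Therefore $E_\eps(u_0^\eps-u_0)$ is bounded, and Lemma \ref{interp} yields $\|u_0^\eps-u_0\|_\eps\to0$.

Since $|f(\mu)-f(\lambda_k)|\le L|\mu-\lambda_k|$, the spectral theorem for $A_\eps$ gives
\[
\|f(A_\eps)\psi_k-f(\lambda_k)\psi_k\|_\eps\le L\|A_\eps\psi_k-\lambda_k\psi_k\|_\eps=Lr_k^\eps.
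\]
We write $u_0=\sum c_k\psi_k$ and $v_n=\sum_{k\le n}c_k\psi_k$. Then
\begin{align*}
\|f(A_\eps)u_0^\eps-f(A_0)u_0\|_\eps
&\le\|f(A_\eps)(u_0^\eps-v_n)\|_\eps+L\sum_{k\le n}|c_k|r_k^\eps+\|f(A_0)(v_n-u_0)\|_\eps\\
&\le L\Big(\|u_0^\eps-u_0\|_\eps+\sum_{k\le n}|c_k|r_k^\eps+C\|u_0-v_n\|_{H^1}\Big).
\end{align*}
In the second line we used $\|\cdot\|_\eps\le C\|\cdot\|_{H^1}$ and the bounds on $f(A_\eps)$ in $L^2_\eps$ and on $f(A_0)$ in $H^1(\Omega)$. We let $\eps\to0$, using Lemma \ref{quasi}, and then $n\to\infty$.
\end{proof}

\subsection{Convergence of derivatives, proof of Theorem \ref{main}}
{\it Step (a).} Part (1) follows from Lemma \ref{calculus} and Proposition \ref{wellposed}. We set $z^\eps=u^\eps-u$. We apply Lemma \ref{calculus} to $f(\mu)=e^{-t\mu}$ for $t\in[0,T]$ and to $f(\mu)=\mu e^{-t\mu}$ for $t\in[\tau,T]$. All these functions are admissible with $L=\max\{1,T,1/\tau\}$. Thus,
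\begin{equation}\label{z}
\sup_{[0,T]}\|z^\eps\|_\eps\to0,\qquad\sup_{[\tau,T]}\|z^\eps_t\|_\eps\to0.
\end{equation}

{\it Step (b).} In this step all bounds and limits are uniform in $t\in[\tau,T]$, where $u$ is smooth up to the boundary. By \eqref{z}, \eqref{basic} and Lemma \ref{quasi}, the function $A_\eps z^\eps=-z^\eps_t-u_t-A_\eps u$ is bounded in $L^2_\eps$. Hence
\begin{equation}\label{grad}
\int_{\Omega_\eps}|\nabla z^\eps|^2\le2E_\eps(z^\eps)=\lb A_\eps z^\eps,z^\eps\rb_\eps\to0.
\end{equation}
Both $u^\eps$ and $u$ solve the heat equation in $\Omega_\eps$, so $\|\Delta z^\eps\|_{L^2(\Omega_\eps)}\le\|z^\eps_t\|_\eps\to0$. Since $|S_\eps|\to0$, we obtain \eqref{first} and $\chi_{\Omega_\eps}\Delta u^\eps\to\Delta u$. Estimate \eqref{interior} gives $z^\eps\to0$ in $H^2(\Omega_\delta)$. Finally, by \eqref{basic}, \eqref{z} and the uniform continuity of $u_t$,
\[
(m_\eps u^\eps)_t=m_\eps z^\eps_t+m_\eps u_t\to\gamma u_t=-\kappa^{-1}\partial_\nu u\qquad\text{in }L^2(\partial\Omega).
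\]
This proves part (2).

{\it Step (c).} It remains to control small times. By \eqref{energy} and \eqref{z}, the norms $\|u^\eps(t)\|_{H^1(\Omega_\eps)}$ are uniformly bounded on $[0,T]$. Dominated convergence gives the claim about \eqref{first}.

Let $Z^\eps(t)$ be the triple of left sides in \eqref{second}, regarded as an element of $Y=H^2(\Omega_\delta)\times L^2(\Omega)\times L^2(\partial\Omega)$, and let $Z(t)$ be its limit. For $\eps<\delta/2$, the equation in $\Omega_\eps$, \eqref{interior} and \eqref{basic} give $\|Z^\eps\|_Y^2\le C_\delta(1+\|u^\eps_t\|_\eps^2)$. By \eqref{energy},
\begin{equation}\label{small}
\int_0^\tau\|Z^\eps\|_Y^2\dd t\le C_\delta\big(\tau+E_\eps(u_0^\eps)-E_\eps(u^\eps(\tau))\big),\qquad0<\tau\le T.
\end{equation}
So $Z^\eps$ is bounded in $L^2(0,T;Y)$. It converges to $Z$ uniformly on each $[\tau,T]$, hence weakly in $L^2(0,T;Y)$.

Since $E_\eps^{1/2}$ is a seminorm and $E_\eps(u(\tau))\to E_0(u(\tau))$, we see from \eqref{grad} that $E_\eps(u^\eps(\tau))\to E_0(u(\tau))$. If also $E_\eps(u_0^\eps)\to E_0(u_0)$, then the right side of \eqref{small} tends to $C_\delta(\tau+E_0(u_0)-E_0(u(\tau)))$. This is arbitrarily small for small $\tau$, so $Z^\eps\to Z$ strongly in $L^2(0,T;Y)$. \qed

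\subsection{The role of the initial energy}
We close by showing that the extra assumption in the last sentence of Theorem \ref{main} cannot be removed.

\begin{proposition}\label{example}
Let $0\ne\zeta\in C_c^\infty(0,1)$ and $u_0^\eps(x)=\eps\zeta(x_N)\sin(x_N/\eps)$. Then $u_0^\eps\in D(\partial E_\eps)$, the energies $E_\eps(u_0^\eps)$ are bounded and $\|u_0^\eps\|_\eps\to0$, so that $u=0$. However, $\liminf_{\eps\to0}\|\chi_{\Omega_\eps}\Delta u^\eps\|_{L^2(\Omega_T)}>0$.
\end{proposition}
\begin{proof}
The claims about the data are clear, and $\|\nabla u_0^\eps\|^2\to\frac12\int_0^1\zeta^2>0$. We take $\theta\in C_c^\infty(0,1)$ equal to $1$ on the support of $\zeta$ and set $v^\eps=\theta(x_N)u^\eps$. By Theorem \ref{main}, $v^\eps$ is bounded in $L^2(0,T;H^2(\Omega))$ and $\|\nabla v^\eps(T)\|\to0$. For small $\eps$ we have $v^\eps_t=\theta\Delta u^\eps$, and therefore
\[
\|\nabla u_0^\eps\|^2-\|\nabla v^\eps(T)\|^2=2\int_{\Omega_T}v^\eps_t\,\Delta v^\eps\le C\|\chi_{\Omega_\eps}\Delta u^\eps\|_{L^2(\Omega_T)}.\qedhere
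\]
\end{proof}

\end{document}
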